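\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arrows}{Ar}
\DeclareMathOperator{\lines}{Li}

\begin{document}

\begin{frontmatter}
\title{A Short Proof of the Total Regularity of\\ Almost Mixed Moore Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mixed Moore bound limits the order of a mixed graph in terms of its diameter, undirected degree and directed out-degree. A mixed graph which misses this bound by one vertex is an \emph{almost mixed Moore graph}. Shallcross recently completed the proof of a conjecture of Tuite and Erskine by showing that every such graph is totally regular. We give a short, self-contained proof which covers all diameters. It rests on a single identity, obtained by extending non-backtracking walks at either end. The same identity gives a short proof of Shallcross's further result that an almost mixed Moore graph of diameter at least three has diameter three, undirected degree one and directed degree one.
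\end{abstract}

\begin{keyword}
degree/diameter problem, mixed graphs, total regularity, non-backtracking walks
\end{keyword}
\end{frontmatter}

\section{Introduction}

Suppose that some processors are to be joined by links, of which some carry messages both ways and the rest only one way. Each processor has room for $r$ two-way links and $z$ outgoing one-way links, and every message must be deliverable in at most $k$ hops. Fitting as many processors as possible into such a network is the \emph{degree/diameter problem for mixed graphs}. The problem and its undirected and directed relatives are surveyed in \cite{miller-2013}.

A count of the routes leaving one processor gives the \emph{mixed Moore bound} on the size of the network \cite{buset-2016}. When $r,z\geq 1$, this bound is never attained for $k\geq 3$ \cite{nguyen-2007}, and attention has turned to the \emph{almost mixed Moore graphs}, which miss it by one.

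Nothing in the rules limits the number of one-way links \emph{arriving} at a processor. Tuite and Erskine \cite{tuite-2019} conjectured that in an almost mixed Moore graph this number is nevertheless always $z$, so that the graph is \emph{totally regular}. They proved this for $k=2$, by a spectral argument, and for $r=z=1$, by a case analysis. Shallcross \cite{shallcross-2026} settled the two remaining cases, $z\geq 2$ and $r\geq 2$, $z=1$, the latter with a separate count for $(r,z,k)=(2,1,3)$. Using bounds and results from \cite{dalfo-2018,dalfo-2024,tuite-2022}, he went on to show that exactly three almost mixed Moore graphs have diameter at least three. For the companion problem of order one \emph{above} the bound, the classification is reported in \cite{tuite-2026} to have been completed in the preprint \cite{erskine-2026}. We have not seen that preprint and make no comparison with it.

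In this paper we prove the whole conjecture from first principles. The earlier proofs obtain inequalities for in-degrees by considering the possible positions of a vertex in a tree. We replace these with one exact identity. For $k\geq 3$, it shows that a vertex which lacks an incoming arc forces a surplus of $r+z$ arcs at its $r$ undirected neighbours, and this is too much on average. No division into cases according to $r$ and $z$ is needed. For $k=2$, the identity leads to a number of closed walks of length three which is not a multiple of three.

Section~\ref{sec:background} fixes notation and records three elementary facts. The identity and the proof of total regularity occupy Section~\ref{sec:regularity}. In Section~\ref{sec:existence} we apply the identity again to recover the classification for diameter at least three, and Section~\ref{sec:conclusion} contains closing remarks and open problems.

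\section{Background}
\label{sec:background}

\subsection{Notation}

Our conventions are those of \cite{shallcross-2026}. A mixed graph $G$ is finite and has no loops, and two vertices are joined by at most one edge or arc. An edge is written $u\sim v$ and an arc $u\to v$. For a vertex $v$, put
\[
U(v)=\{u: u\sim v\},\qquad Z^+(v)=\{u: v\to u\},\qquad Z^-(v)=\{u: u\to v\}.
\]
The sizes of these sets are the \emph{undirected degree}, the \emph{directed out-degree} and the \emph{directed in-degree} of $v$. The members of $N^+(v)=U(v)\cup Z^+(v)$ are the \emph{out-neighbours} of $v$, and those of $N^-(v)=U(v)\cup Z^-(v)$ are its \emph{in-neighbours}. We call $G$ \emph{out-regular} with degrees $r$ and $z$ if $|U(v)|=r$ and $|Z^+(v)|=z$ for all $v$, and \emph{totally regular} if also $|Z^-(v)|=z$ for all $v$.

A \emph{$u,v$-walk} of length $\ell\geq 0$ is a sequence $u=v_0,v_1,\dots,v_\ell=v$ with $v_{i+1}\in N^+(v_i)$ for $0\leq i<\ell$. It is \emph{non-backtracking} if no three consecutive terms have the form $x\sim y\sim x$. The \emph{diameter} of $G$ is the least $k$ such that, for all $u$ and $v$, there is a $u,v$-walk of length at most $k$. Note that a shortest $u,v$-walk is non-backtracking.

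The \emph{adjacency matrix} $A$ has $A_{uv}=1$ if $v\in N^+(u)$ and $A_{uv}=0$ otherwise. We write $I$ for the identity matrix and $J$ for the all-ones matrix.

\subsection{The degree/diameter problem for mixed graphs}

Let $G$ have diameter $k$, maximum undirected degree $r\geq 1$ and maximum directed out-degree $z\geq 1$. The non-backtracking walks of length at most $k$ from a vertex $u$ form the \emph{mixed Moore tree} $T_u$, in which the children of a walk are its extensions by one step. A walk has at most $z$ extensions by an arc. It has at most $r$ extensions by an edge, or at most $r-1$ if its last step is an edge. The \emph{mixed Moore bound} $M(r,z,k)$ is the order of the tree in which all these limits are reached; a closed formula is given in \cite{buset-2016}. In particular,
\begin{equation}
\label{eqn:moore2}
M(r,z,2)=1+(r+z)+r(r+z-1)+z(r+z)=(r+z)^2+z+1.
\end{equation}

Every vertex is the end of some walk in $T_u$, so $G$ has order at most $M(r,z,k)$. If its order is $M(r,z,k)-1$, then $G$ is an \emph{almost mixed Moore graph}, or an \emph{$(r,z,k;-1)$-graph}. Here $k\geq 2$, since an arc $u\to v$ rules out a $v,u$-walk of length one.

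From now on, $G$ is an $(r,z,k;-1)$-graph of order $n$. We call a walk \emph{short} if it is non-backtracking and has length at most $k-1$. The following facts are well known (compare \cite[Lemmas 2.1 and 3.1]{tuite-2019}).

\begin{lemma}
\label{lem:basic}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item $G$ is out-regular with degrees $r$ and $z$.
\item For each vertex $u$, one vertex $\rho(u)$ is the end of exactly two walks in $T_u$, and every other vertex is the end of exactly one.
\item For all vertices $u$ and $v$, there is at most one short $u,v$-walk.
\end{enumerate}
\end{lemma}
\begin{proof}
If $|U(u)|<r$ or $|Z^+(u)|<z$, then $T_u$ lacks a child of the root together with the at least $r+z-1\geq 1$ children of that child. This gives $n\leq M(r,z,k)-2$, so (a) holds. Hence each $T_u$ consists of $n+1$ walks, whose ends cover all $n$ vertices, and (b) follows. Finally, two short $u,v$-walks could both be extended by an arc $v\to v'$, giving $v=\rho(u)=v'$, which is impossible.
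\end{proof}

The vertex $\rho(u)$ is the \emph{repeat} of $u$, and a vertex is \emph{a repeat} if it lies in the image of $\rho$. We do not assume that $\rho$ is a bijection. Let $P$ be the matrix with $P_{uv}=1$ if $v=\rho(u)$ and $P_{uv}=0$ otherwise, and let $W_{uv}$ be the number of non-backtracking $u,v$-walks of length at most $k$. Then Lemma~\ref{lem:basic}(b) says that
\begin{equation}
\label{eqn:W}
W=J+P.
\end{equation}

Finally, put $\sigma(v)=|Z^-(v)|-z$ and $S=\{v:\sigma(v)<0\}$. Since $G$ has $nz$ arcs,
\begin{equation}
\label{eqn:sum}
\sum_{v}\sigma(v)=0.
\end{equation}
Thus $G$ is totally regular if and only if $S$ is empty.

\section{The total regularity of almost mixed Moore graphs}
\label{sec:regularity}

\subsection{Definitions and the basic identity}

We say that $v$ is an \emph{arrow vertex} of $u$ if there is a short $u,v$-walk which begins with an edge and ends with an arc. It is a \emph{line vertex} of $u$ if there is a short $u,v$-walk which begins with an arc and ends with an edge. These notions come from \cite{tuite-2022} and \cite{shallcross-2026}, respectively. The sets of such vertices are denoted by $\arrows(u)$ and $\lines(u)$, and they are disjoint by Lemma~\ref{lem:basic}(c). Define
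\begin{align*}
a(u,v)&=(AP)_{uv}=|\{w\in N^+(u):\rho(w)=v\}|,\\[2pt]
b(u,v)&=(PA)_{uv}=\begin{cases}1&\text{if } v\in N^+(\rho(u)),\\ 0&\text{otherwise,}\end{cases}\\[2pt]
c(u,v)&=\begin{cases}1&\text{if } v\in\arrows(u),\\ -1&\text{if } v\in\lines(u),\\ 0&\text{otherwise.}\end{cases}
\end{align*}
Observe that $c(u,v)=0$ whenever $v=u$ or $v\in N^+(u)$, since the unique short $u,v$-walk then has length at most one.

For almost Moore digraphs \cite{baskoro-1995}, and for mixed graphs of diameter two \cite{lopez-2016}, the matrix $W$ is a polynomial in $A$. A standard way to study repeats in those settings is to use the fact that $A$ and $W$ commute. In general they do not commute, but the commutator is easily found: its entries are the numbers $c(u,v)$.

\begin{lemma}
\label{lem:identity}
For all vertices $u$ and $v$,
\begin{equation}
\label{eqn:identity}
\sigma(v)=a(u,v)-b(u,v)+c(u,v).
\end{equation}
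\end{lemma}
\begin{proof}
Consider the $u,v$-walks with length between $1$ and $k+1$. The entry $(AW)_{uv}$ counts those which are non-backtracking once the first step is deleted, and $(WA)_{uv}$ counts those which are non-backtracking once the last step is deleted. Walks which are themselves non-backtracking contribute to both counts.

Any other walk counted by $(AW)_{uv}$ consists of a detour $u\sim x\sim u$ followed by a short $u,v$-walk $Q$. Any other walk counted by $(WA)_{uv}$ consists of a short $u,v$-walk $Q$ followed by a detour $v\sim x\sim v$. In both cases, the only restriction is that the detour must not use the adjacent step of $Q$. So if there is no short $u,v$-walk, the two counts agree. Otherwise $Q$ is unique. The number of initial detours is then $r-1$ if $Q$ begins with an edge and $r$ if not, while the number of final detours is $r-1$ if $Q$ ends with an edge and $r$ if not. In every case,
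\[
(WA)_{uv}-(AW)_{uv}=c(u,v).
\]
By \eqref{eqn:W}, we have $(WA)_{uv}=r+|Z^-(v)|+b(u,v)$ and $(AW)_{uv}=r+z+a(u,v)$. Substituting these gives \eqref{eqn:identity}.
\end{proof}

Several earlier lemmas are one-sided consequences of \eqref{eqn:identity}, among them \cite[Lemmas 2.2 and 2.4]{tuite-2019}, \cite[Lemma 3.4]{shallcross-2026} and the first part of \cite[Lemma 3.8]{shallcross-2026}. We shall use the following consequence twice. Since $a\geq 0$ and $b\leq 1$,
\begin{equation}
\label{eqn:deficient}
\text{if $v\in S$ and $c(u,v)=0$, then $\sigma(v)=-1$, $a(u,v)=0$ and $v\in N^+(\rho(u))$.}
\end{equation}

\subsection{$(r,z,k;-1)$-graphs with $k\geq 3$}

In this subsection $k\geq 3$, so every non-backtracking walk of length two is short. The first paragraph of the next proof is essentially the argument used in \cite{shallcross-2026} for $z\geq 2$. The rest replaces the arguments of \cite{shallcross-2026,tuite-2019} for $z=1$.

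\begin{lemma}
\label{lem:surplus}
If $v\in S$, then $\sigma(v)=-1$ and $\sum_{x\in U(v)}\sigma(x)=r+z$.
\end{lemma}
\begin{proof}
If there were an arc $x\to v$, then any $u\in U(x)$ would have $c(u,v)=1$, and \eqref{eqn:identity} would give $\sigma(v)\geq 0$. Hence $N^-(v)=U(v)$.

By \eqref{eqn:deficient}, it follows that $\rho(u)\in U(v)$ whenever $c(u,v)=0$. Taking $u=v$ gives $\rho(v)\in U(v)$, and also $\sigma(v)=-1$. We claim that $c(u,v)=0$ for every out-neighbour $u$ of $v$ as well. This is clear if $u\sim v$. If $v\to u$, then there is no short $u,v$-walk at all: placing the arc $v\to u$ in front of one would give a closed walk of positive length in $T_v$, and so $\rho(v)=v$. Thus all $r+z$ out-neighbours of $v$ have their repeats in $U(v)$, that is,
\[
\sum_{x\in U(v)}a(v,x)=r+z.
\]

Now let $x\in U(v)$, so that $c(v,x)=0$. Also $b(v,x)=0$, as otherwise $v,\rho(v),x$ and $v,x$ would be two short walks. Hence $\sigma(x)=a(v,x)$ by \eqref{eqn:identity}, and the result follows.
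\end{proof}

\begin{theorem}
\label{thm:k>=3}
If $k\geq 3$, then $G$ is totally regular.
\end{theorem}
\begin{proof}
By \eqref{eqn:sum} and Lemma~\ref{lem:surplus}, the positive values of $\sigma$ add up to $|S|$. Each vertex has at most $r$ undirected neighbours in $S$, so
\[
(r+z)|S|=\sum_{v\in S}\,\sum_{x\in U(v)}\sigma(x)\leq r\sum_{x:\,\sigma(x)>0}\sigma(x)=r|S|.
\]
As $z\geq 1$, the set $S$ is empty.
\end{proof}

\subsection{$(r,z,2;-1)$-graphs}

Now let $k=2$, so that $c$ is identically zero. This case is due to Tuite and Erskine \cite{tuite-2019}, and the next lemma collects facts from their proof. We derive these from \eqref{eqn:identity}, and then replace their eigenvalue calculation with a congruence. Divisibility conditions on the number of cycles of length $k+1$ are a familiar tool for almost Moore digraphs \cite{baskoro-1995}.

\begin{lemma}
\label{lem:k=2}
If $S$ is non-empty, then $N^+(x)=S$ for every repeat $x$, and $r=2$.
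\end{lemma}
\begin{proof}
By \eqref{eqn:deficient}, every repeat $x$ has $S\subseteq N^+(x)$. Moreover, no $v\in S$ is a repeat, since $v=\rho(w)$ would give $a(u,v)\geq 1$ for $u\in U(w)$. Suppose that a repeat $x=\rho(u)$ has an out-neighbour $y\notin S$. Then $a(u,y)=\sigma(y)+1\geq 1$, so $y$ is also a repeat. For any $v\in S$, both $x,v$ and $x,y,v$ are now non-backtracking walks. This makes $v$ the repeat of $x$, a contradiction. Hence $N^+(x)=S$.

Take a repeat $x$ and let $y=\rho(x)$. We have $y\neq x$, because no closed walk of length one or two is non-backtracking. We also have $y\notin N^+(x)$, because $y\notin S$. So the walks in $T_x$ which end at $y$ correspond to the vertices of
\[
N^+(x)\cap N^-(y)=N^+(y)\cap N^-(y)=U(y).
\]
There are exactly two such walks, and therefore $r=2$.
\end{proof}

\begin{theorem}
\label{thm:k=2}
If $k=2$, then $G$ is totally regular.
\end{theorem}
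\begin{proof}
Suppose that $S$ is non-empty. By Lemma~\ref{lem:k=2} and \eqref{eqn:moore2}, we have $r=2$, $|S|=z+2$ and $n=z^2+5z+4$. Since $W=I+A+(A^2-2I)$, Equation~\eqref{eqn:W} reads $A^2=J+P+I-A$. Multiply this on the right by $A$ and take traces. We have $\tr(JA)=n(z+2)$, $\tr A=0$ and $\tr A^2=2n$. Also, $\tr(PA)$ counts the vertices $u$ which lie in $N^+(\rho(u))=S$, so it equals $z+2$. Therefore
\[
\tr A^3=nz+z+2=z^3+5z^2+5z+2\equiv 2(z^2+1)\not\equiv 0 \pmod 3 .
\]
But $G$ has no loops, so cyclic rotation divides its closed walks of length three into classes of size three. Thus $3$ divides $\tr A^3$, a contradiction.
\end{proof}

Theorems~\ref{thm:k>=3} and \ref{thm:k=2} together give the main result.

\begin{theorem}[See {\cite[Theorem 3.10]{shallcross-2026}}]
\label{thm:main}
Every almost mixed Moore graph is totally regular.
\end{theorem}

\section{The existence of almost mixed Moore graphs}
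\label{sec:existence}

We now recover the classification for $k\geq 3$. The outline is that of \cite[Section 4]{shallcross-2026}, but the identity lets us treat all $r$ and $z$ together, without the defect bounds of \cite{dalfo-2018,tuite-2022}. By Theorem~\ref{thm:main}, Equation~\eqref{eqn:identity} becomes $c=b-a$. This has two immediate consequences.
\begin{itemize}
\item[(A)] Each arrow vertex of $w$ lies in $N^+(\rho(w))$, and is not the repeat of any out-neighbour of $w$.
\item[(L)] Each line vertex of $v$ is the repeat of some out-neighbour of $v$.
\end{itemize}

\begin{theorem}
\label{thm:k>=4}
No almost mixed Moore graph has diameter $k\geq 4$.
\end{theorem}
\begin{proof}
Suppose that $k\geq 4$ and take any walk $w\sim x\to t\to t'$. Both $t$ and $t'$ are arrow vertices of $w$. By (A), $\rho(w),t,t'$ and $\rho(w),t'$ are two short walks, contrary to Lemma~\ref{lem:basic}(c).
\end{proof}

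\begin{lemma}
\label{lem:matching}
If $k=3$ and $rz\geq 2$, then $\rho(u)=y$ whenever $u\sim y$.
\end{lemma}
\begin{proof}
Choose an arc $v\to u$. Then $y\in\lines(v)$, so (L) gives $w\in N^+(v)$ with $\rho(w)=y$. Suppose that $w\neq u$.

By Lemma~\ref{lem:basic}(c), $w$ has exactly $rz$ arrow vertices. Let $t$ be one of them, with $w\sim x\to t$. Then $t\in N^+(y)$ by (A), so we have the two walks
\[
v,w,x,t\qquad\text{and}\qquad v,u,y,t.
\]
The first backtracks only if $x=v$, and the second only if $t=u$. In either event, we replace the walk concerned by the arc $v\to t$. Unless both are replaced, this yields two different walks in $T_v$ ending at $t$. Thus either $t=\rho(v)$, or else $t=u$ and $w\sim v$.

Since $w$ has at least two arrow vertices, both alternatives occur. So $v$ is an out-neighbour of $w$ whose repeat is an arrow vertex of $w$, contradicting (A). Hence $w=u$.
\end{proof}

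The situation which remains was excluded by Dalf\'o, Fiol and L\'opez \cite[Theorem 2.2(c)]{dalfo-2024}. We include a standard trace computation for it.

\begin{theorem}
\label{thm:k=3}
Every $(r,z,3;-1)$-graph has $r=z=1$.
\end{theorem}
\begin{proof}
Suppose that $rz\geq 2$. By Lemma~\ref{lem:matching}, $r=1$ and $P$ is the adjacency matrix of the perfect matching formed by the edges. The walks of length three which backtrack in their first two steps are counted by $A$, as are those which backtrack in their last two steps, and those which do both are counted by $P$. Hence $W=I+A+(A^2-I)+(A^3-2A+P)$, and \eqref{eqn:W} becomes
\[
A^3+A^2-A=J.
\]
Put $\Delta=z+1$, the common row sum of $A$. Comparing row sums gives $n=\Delta^3+\Delta^2-\Delta$. As $J$ has eigenvalue $n$ once and $0$ otherwise, $A$ has eigenvalue $\Delta$ once, and its other eigenvalues are roots of $\lambda(\lambda^2+\lambda-1)$. The two irrational roots have a common algebraic multiplicity $m$. Their sum is $-1$ and their squares have sum $3$, so
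\[
0=\tr A=\Delta-m\qquad\text{and}\qquad n=\tr A^2=\Delta^2+3m.
\]
It follows that $\Delta^3=4\Delta$. Thus $z=1$, a contradiction.
\end{proof}

We have $M(1,1,3)=11$. Up to isomorphism, there are exactly three totally regular mixed graphs with $r=z=1$, diameter three and order ten \cite[Proposition 3.1]{dalfo-2018}. This enumeration is the only result that we use without proof, and it is needed only for the following corollary.

\begin{corollary}[See {\cite[Section 4]{shallcross-2026}}]
Up to isomorphism, there are exactly three almost mixed Moore graphs of diameter at least three. Each is a $(1,1,3;-1)$-graph.
\end{corollary}

\section{Conclusion}
\label{sec:conclusion}

We have derived both total regularity and the classification for $k\geq 3$ from Lemma~\ref{lem:identity}. The proofs also apply if digons $u\to v\to u$ are permitted, since Lemmas~\ref{lem:basic} and \ref{lem:identity} do not use their absence. For $k\geq 3$, digons are excluded by Lemma~\ref{lem:basic}(c). For $k=2$, both ends of a digon are their own repeats. This cannot happen when $S$ is non-empty, because the first paragraph of the proof of Lemma~\ref{lem:k=2} shows that no out-neighbour of a repeat is a repeat.

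Our arguments do not decide existence for diameter two. The $(2,1,2;-1)$-graph is unique \cite{buset-2017}, and we know of no other example.

\begin{problem}[See \cite{lopez-2016}]
Does an $(r,z,2;-1)$-graph exist for some $(r,z)\neq(2,1)$?
\end{problem}

The count in Lemma~\ref{lem:identity} applies to any out-regular mixed graph of diameter $k$. One takes $P=W-J$, and lets $c(u,v)$ be the number of short $u,v$-walks which begin with an edge minus the number which end with an edge. It may therefore help with the following question.

\begin{problem}[See \cite{shallcross-2026}]
For $r,z\geq 1$ and $k\geq 2$, must a mixed graph with these parameters and order $M(r,z,k)-2$ be totally regular?
\end{problem}

\end{document}
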